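\documentclass[12pt,a4paper]{amsart}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shP}{\mathcal{P}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shLS}{\mathcal{LS}}
\newcommand{\foP}{\mathfrak{P}}
\newcommand{\foM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
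\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gp}{{\operatorname{gp}}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Making log structures over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti and Ruddat describe log structures over the standard log point, in the Zariski topology, by slab sections that satisfy a joint condition. We prove such a classification over every locally Noetherian fs log scheme, in the \'etale topology, for every space that locally carries a saturated log flat structure. The base may be non-reduced or of mixed characteristic, and monodromy, self-intersections and horizontal boundary are allowed. Slabs and joints have to be replaced by certain thickenings.

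We also show that, for spaces that are only generically toroidal crossing, the bijection stated by Corti and Ruddat can fail, and we determine the obstruction. It is supported in codimension three, and in characteristic zero it vanishes under Serre's condition $S_3$. Both statements are sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{assumption}
The base $S$ is a locally Noetherian fs log scheme, with log structure $\foM_S$. A \emph{space} is a locally Noetherian Deligne--Mumford stack. Log structures are fine. We use the \'etale topology, except in \S~\ref{sec:ggtc}, where we follow \cite{CR}. The standard log point over a field $k$ is denoted by $k^\dagger$.
\end{assumption}

Let $Y$ be a space that looks locally like a fibre of a toric degeneration. A log structure on $Y$ over $k^\dagger$ can be built by choosing a section of a line bundle on each codimension one stratum, subject to one relation on each codimension two stratum. This is due to Gross and Siebert \cite{GS} for unions of toric varieties, and to Corti and Ruddat \cite{CR} for much more general spaces. The theory of \cite{CR} is set in the Zariski topology, and monodromy is explicitly left for future work.

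We extend the classification to the \'etale topology and replace $k^\dagger$ by an arbitrary base. It then applies to infinitesimal deformations and to arithmetic families, and not only to central fibres. Over such a base $Y$ may be irreducible and generically smooth, so the first task is to say what its components and strata should be.

\subsection{Informal description of results}

The \emph{ghost structure} of a log structure consists of its ghost sheaf $\shP$ and the principal ideals $I_p\subset\shO_Y$ generated by lifts of the sections $p$ of $\shP$. We fix a ghost structure and look for all log structures over $S$ that induce it. We call $Y$ a \emph{saturated crossing space} if its ghost structure comes, \'etale locally, from a flat morphism
\[
Y\longrightarrow S\times_{\Spec\ZZ[Q]}\Spec\ZZ[P]
\]
with $Q\to P$ a saturated homomorphism (Definition~\ref{dfn:crossing}). Every saturated log smooth morphism to $S$ gives an example.

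The faces of $P$ that meet $Q$ trivially form a fan $\Sigma$ in $M=P^\gp/Q^\gp$. Its interior cones of codimension one and two are the \emph{slabs} and the \emph{joints}. For a maximal cone $\sigma$, let $Y_\sigma$ be the schematic closure of the open set on which the monomials of $\sigma$ are invertible. For a slab or joint $\tau$, let
\[
Y_\tau=\bigcap_{\sigma\supset\tau}Y_\sigma
\]
as a scheme. On a toroidal crossing space over $k^\dagger$ these are the usual strata. In general they are thicker: on the total space of a smoothing, each of them is all of $Y$.

Each slab $Y_\rho$ carries a line bundle $\shL_\rho$. A section of the sheaf $\shLS_Y^\times$ is a collection of nowhere vanishing sections $f_\rho$ of these bundles with two properties.
\begin{enumerate}[(1)]
\item Each $f_\rho$ satisfies two linear \emph{kink equations}. Over a log point they are empty.
\item On each joint $Y_\omega$, with slabs $\rho_1,\dots,\rho_n$ and primitive normals $d_1,\dots,d_n$, the \emph{joint condition} $\prod_i f_{\rho_i}^{d_i(m)}=1$ holds for all $m\in M$.
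\end{enumerate}

\subsection{Main theorem and its discussion}

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:A}
Let $Y$ be a saturated crossing space over $S$, and let $\LS_S(Y)$ be the set of isomorphism classes of log structures on $Y$ over $S$ compatible with its ghost structure. Taking slab sections is a bijection
\[
r\colon\LS_S(Y)\longrightarrow\Gamma(Y,\shLS_Y^\times).
\]
\end{thm}

For a toroidal crossing space over $k^\dagger$ with Zariski ghost sheaf, this is the statement of \cite{CR}. The thickened strata are needed in general: over $k[t]/(t^2)$, the joint condition constrains a \emph{derivative} of a slab function (\S~\ref{sec:thick}). If $Q\to P$ is integral but not saturated, the fibres are non-reduced. We show that log structures are still glued from components, slabs and joints (Theorem~\ref{thm:descent}). In that case each component carries a choice of roots, for which we give no closed formula.

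One would like to remove the flatness hypothesis as well. Indeed \cite[Theorem~4.3]{CR} asserts bijectivity for all viable \emph{generically} Gorenstein toroidal crossing (ggtc) spaces, for which no flatness is assumed. This turns out to be too general.

\begin{thm}[Theorem~\ref{thm:ggtc}, Proposition~\ref{pro:counter}]\label{thm:B}
Let $Y$ be a viable ggtc space over a perfect field $k$, with the sheaf $\shLS_Y^\times$ and the map $r$ of \cite{CR}.
\begin{enumerate}[(1)]
\item The map $r$ is injective. Every section of $\shLS_Y^\times$ comes from a log structure outside a closed subset of codimension at least three.
\item If $\operatorname{char}k=0$ and $Y$ satisfies $S_3$, for example if $Y$ is Cohen--Macaulay, then $r$ is bijective.
\item There is a viable ggtc threefold in characteristic zero, satisfying $S_2$, for which $r$ is not surjective.
\item There is a viable ggtc fourfold for which $r$ is not surjective even if the joint condition is imposed on the scheme-theoretic joints. In particular, Theorem~\ref{thm:A} is false without flatness.
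\end{enumerate}
\end{thm}

We do not know whether (2) holds in positive characteristic.

\subsection{Summary of previous work}

The normal crossing case goes back to Friedman \cite{Fr}, Kawamata--Namikawa \cite{KN} and F.~Kato \cite{FK}. Over a general base, Olsson \cite{Ol} treats the local models $x_1\cdots x_n=t$, and Li \cite{Li} treats products of these, with multiplicities. Toroidal crossings were introduced by Schr\"oer and Siebert \cite{SS}. Slab functions and the joint condition come from \cite[Theorem~3.22]{GS}, and their intrinsic form from \cite{CR}. The \'etale sheaf of log smooth structures over $k^\dagger$ and its maps to $\mathcal T^1_Y$ are studied in \cite{FFR,Fe1,Fe2}. We know of no earlier classification for general toric local models over a general base.

\subsection{Our work in relation to previous work}

Our slab bundles and joint isomorphisms are those of \cite{CR}, twisted by line bundles from the base. Like that paper, we regard a log structure as a system of line bundles, cf.~\cite{BV}. The new ingredients are the thickened strata, the kink equations, and the proof that line bundles can be glued along these strata.

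In \cite{CR} the components are attached one at a time along a single shelling. We use instead a different order in each degree of the grading by $M$, in the manner of the line shellings of \cite{BM}. This gives an exact sequence of functions, from which we pass to units by successive approximation.

\subsection{Description of contents}

Crossing spaces and their strata are defined in \S~\ref{sec:spaces}, and the sheaf $\shLS_Y^\times$ in \S~\ref{sec:construction}. We prove Theorem~\ref{thm:A} in \S~\ref{sec:proof} and Theorem~\ref{thm:B} in \S~\ref{sec:ggtc}. Examples are in \S~\ref{sec:examples}.

\section{Crossing spaces over a log base}\label{sec:spaces}

\subsection{Monoids and fans}

\begin{setup}\label{setup:monoid}
Let $Q\to P$ be a local and integral homomorphism of sharp toric monoids. It is injective on groups, and we regard $Q$ as a submonoid of $P$. Put $M=P^\gp/Q^\gp$ and let $\pi\colon P^\gp\otimes\RR\to M\otimes\RR$ be the projection. We write $P_\RR$ for the real cone of $P$, and similarly for other monoids. The equational criterion for integrality \cite[Proposition~4.1]{KK} gives:
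\begin{equation}\label{eq:integral}
\text{if $p,p'\in P$ have the same class in $M$, then $p,p'\in p''+Q$ for some $p''\in P$.}
\end{equation}
A face $F$ of $P$ is \emph{critical} if $F\cap Q=0$.
\end{setup}

The following facts are standard, cf.~\cite[Chapter~I]{Og}. We include the proofs to fix notation.

\begin{lem}\label{lem:fan}
\begin{enumerate}[(1)]
\item Every point of $P_\RR$ is uniquely the sum of a point of a critical face and a point of $Q_\RR$. The map $\pi$ identifies the critical faces with the cones of a fan $\Sigma$ whose support is the convex cone $\pi(P_\RR)$. We write $F_\tau$ for the face over $\tau\in\Sigma$.
\item For a maximal cone $\sigma$, let $h_\sigma\colon P^\gp\otimes\RR\to Q^\gp\otimes\RR$ be the projection along $F_\sigma$. Then
\[
P_\sigma:=P+F_\sigma^\gp=\{p\in P^\gp\mid h_\sigma(p)\in Q_\RR\}.
\]
If $p\in P_\sigma$ and $\pi(p)\in\sigma$, then $p\in P$.
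\item Let the maximal cones $\sigma_+,\sigma_-$ meet in a cone $\rho$ of codimension one. Let $d\in\Hom(M,\ZZ)$ be the primitive normal to $\rho$ that is positive on $\sigma_+$. Then $h_{\sigma_-}-h_{\sigma_+}=\kappa_\rho\, d$ for some $\kappa_\rho\in Q_\RR\setminus0$.
\item If $Q\to P$ is saturated, then $P^\gp=Q^\gp\oplus F_\sigma^\gp$ for all maximal $\sigma$. Hence $h_\sigma(P)\subset Q$ and $\kappa_\rho\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All cones are rational polyhedral, so it is enough to treat rational points. On a fibre of $P_\RR\to M\otimes\RR$, minimize a linear form that is positive on $P\setminus0$. A minimum $p$ lies in a critical face, since otherwise we could subtract a small element of $Q_\RR$. If $p$ lies in a critical face and $p'$ is in the same fibre, then \eqref{eq:integral}, applied to multiples, gives $p'\in p+Q_\RR$. So each fibre has exactly one point in a critical face, and (1) follows.

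(2) For $p\in P^\gp$ choose $r\in F_\sigma$ with $\pi(p+r)\in\sigma$. By (1), $p+r\in P_\RR$ if and only if $h_\sigma(p)\in Q_\RR$. Both claims follow because $P$ is saturated.

(3) The difference vanishes on $Q$ and on $F_\rho$, so it has the form $\kappa_\rho d$. For $p\in F_{\sigma_+}\setminus F_\rho$ we have $h_{\sigma_+}(p)=0$ and $h_{\sigma_-}(p)\in Q_\RR\setminus0$.

(4) For a saturated homomorphism the ideal $K=(Q\setminus0)+P$ is radical \cite[\S~I.6]{Ts}. The elements $p\in P$ with $\pi(p)\in\sigma$ generate $P^\gp$. Write such a $p$ as $e+q$ with $q\in Q$ and $e\in P\setminus K$. A multiple of $e$ lies in $F_\sigma+Q$ and not in $K$, hence in $F_\sigma$. So $e\in F_\sigma$.
\end{proof}

\begin{dfn}
A \emph{slab}, respectively a \emph{joint}, is a cone of $\Sigma$ of codimension one, respectively two, that is not contained in the boundary of $|\Sigma|$. For a slab $\rho$ we use the notation $\sigma_\pm$, $d$ of Lemma~\ref{lem:fan}(3), and we abbreviate the index $\sigma_\pm$ to $\pm$.
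\end{dfn}

\subsection{Crossing spaces}

Let $Y$ be a space over the underlying scheme of $S$, and let $\shQ$ be the inverse image on $Y$ of the ghost sheaf of $S$.

\begin{dfn}
A \emph{ghost structure} on $Y$ is a homomorphism of sheaves of monoids $\shQ\to\shP$, together with a locally principal ideal $I_p$ for each local section $p$ of $\shP$, compatibly with restriction. A log structure $(\foP,\alpha)$ on $Y$ over $S$ has the ghost structure $\shP=\foP/\shO_Y^\times$, $I_p=(\alpha(\widetilde p))$, where $\widetilde p$ is a local lift of $p$.

Given a ghost structure, a \emph{compatible log structure} is a log structure over $S$ with an identification of its ghost structure with the given one. Isomorphisms must respect these identifications. Closed substacks of $Y$ carry the restricted ghost structure.
\end{dfn}

\begin{dfn}\label{dfn:crossing}
A space $Y$ with a ghost structure is a \emph{crossing space} if every geometric point $y$ has an \'etale neighbourhood $U$, called a \emph{chart at $y$}, with the following data:
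\begin{enumerate}[(a)]
\item an \'etale neighbourhood $\Spec R$ in $S$ of the image of $y$, and a chart $q\mapsto t^q$ of $\foM_S$ on it by the monoid $Q=\shQ_y$;
\item a homomorphism $Q\to P$ as in Setup~\ref{setup:monoid};
\item a flat morphism $U\to\Spec B$ over $S$, where $B=R\otimes_{\ZZ[Q]}\ZZ[P]$, such that the monomials $z^p$ with $p\neq0$ vanish at $y$;
\item an identification of the ghost structure of $U$ with that of the log structure associated to $P\to\shO_U$.
\end{enumerate}
Thus $P=\shP_y$. The crossing space is \emph{saturated} if all the $\shQ_y\to\shP_y$ are saturated.
\end{dfn}

A saturated log smooth morphism has neat charts for which the morphism in (c) is smooth \cite[Theorem~IV.3.3.1]{Og}. So it defines a saturated crossing space.

\subsection{The strata}

\begin{dfn}
Let $U$ be a chart. For a maximal cone $\sigma$, and for a slab or joint $\tau$, put
\[
\fa_\sigma=\bigcup_{r\in F_\sigma}\Ann(I_r),\qquad \fa_\tau=\sum_{\sigma\supset\tau}\fa_\sigma .
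\]
The closed subschemes of $U$ defined by these ideals are denoted by $Y_\sigma$ and $Y_\tau$.
\end{dfn}

The germs of these schemes at $y$ depend only on the ghost structure. The ideal $\fa_\sigma$ is the kernel of a localization, so $I_r\shO_{Y_\sigma}$ is invertible for $r\in F_\sigma$. By flatness, all the ideals are extended from the corresponding ideals of $B$, which we denote by the same symbols. They are homogeneous for the grading of $B$ by $M$.

\begin{lem}\label{lem:graded}
Let $m\in M$.
\begin{enumerate}[(1)]
\item If the image of $m$ lies in $\sigma$, then $(\fa_\sigma)_m=0$.
\item If $\rho$ is a slab and $d(m)\geq0$, then $(\fa_+)_m\subset(\fa_-)_m$.
\item If $\rho$ is a slab and $r\in F_\rho$, then $I_r\shO_{Y_\rho}$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_m$ and $P_{\sigma,m}$ be the sets of elements of class $m$ in $P$ and $P_\sigma$. Then $(\fa_\sigma)_m$ is the kernel of
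\[
R\otimes_{\ZZ[Q]}\ZZ[P_m]\longrightarrow R\otimes_{\ZZ[Q]}\ZZ[P_{\sigma,m}].
\]
By Lemma~\ref{lem:fan}, $P_m=P_{\sigma,m}$ in case (1), and $P_{+,m}\subset P_{-,m}$ in case (2).

For (3), suppose that $d(m)\geq0$. By (2), $\fa_\rho$ and $\fa_-$ agree in the degrees $m$ and $m+r$, and $z^r$ is a non-zero-divisor modulo $\fa_-$. The case $d(m)\leq0$ is symmetric.
\end{proof}

Over a general base, several cones of $\Sigma$ can merge at a nearby point. The next lemma says all that we need about this.

\begin{lem}\label{lem:generize}
Let $y'$ be a geometric point of the chart $U$, with monoid $P'=\shP_{y'}$ and fan $\Sigma'$. Say that a slab $\rho$ of $\Sigma$ \emph{lies over} a slab $\rho'$ of $\Sigma'$ if, for a suitable labelling of the sides, $P\to P'$ maps $F_{\sigma_\pm}$ into $F_{\sigma'_\pm}$.
\begin{enumerate}[(1)]
\item If $\rho$ lies over $\rho'$, then $Y_{\sigma_\pm}=Y_{\sigma'_\pm}$ and $Y_\rho=Y_{\rho'}$ near $y'$.
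\item Every slab of $\Sigma'$ has a slab lying over it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The image of $F_{\sigma_\pm}$ spans $M'\otimes\RR$, so it contains an interior point of $F_{\sigma'_\pm}$. Hence the two localizations agree near $y'$.

(2) The map $P\to P'$ is the quotient by a face. Let $G$ and $G_\pm$ be the faces of $P$ that are the preimages of $F_{\rho'}$ and $F_{\sigma'_\pm}$, and let $d$ be the pullback of the normal to $\rho'$. Then $\pi(G)$ spans $\ker d$. Choose $p\in G_\RR$ such that $\pi(p)$ lies in no cone of codimension $\geq2$, and choose $p_\pm\in G_\pm$ with $\pm d(p_\pm)>0$.

By Lemma~\ref{lem:fan}(1), a face of $P_\RR$ that contains a point over the relative interior of $\tau$ contains $F_\tau$. So $\pi(p)$ is in the relative interior of a codimension one cone $\rho\subset\ker d$. For small $\varepsilon>0$ the points $\pi(p+\varepsilon p_\pm)$ lie on opposite sides of $\rho$. Therefore $\rho$ is a slab, these points are interior to $\sigma_\pm$, and $F_{\sigma_\pm}\subset G_\pm$.
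\end{proof}

\section{Construction of the sheaf $\shLS_Y^\times$}\label{sec:construction}

In this section $Y$ is a saturated crossing space and $U$ is a chart.

A compatible log structure assigns to $p\in P^\gp$ the line bundle $L(p)$ whose trivializations are the lifts of $p$. For $p\in P$ it also gives a map $\alpha\colon L(p)\to\shO$ with image $I_p$. These data are multiplicative in $p$. On $Q^\gp$ they are identified with the pullbacks $L_S(q)$ of the corresponding data of $S$. Conversely, such a system determines the log structure, and isomorphisms of log structures are isomorphisms of systems.

\subsection{The log structure on a component}

\begin{construction}
Let $\sigma$ be a maximal cone. The assignment $r\mapsto I_r\shO_{Y_\sigma}$ extends to a homomorphism $E_\sigma$ from $F_\sigma^\gp$ to the group of invertible fractional ideals of $Y_\sigma$. For $p\in P^\gp$ put
\[
L_\sigma(p)=L_S\bigl(h_\sigma(p)\bigr)\otimes E_\sigma\bigl(p-h_\sigma(p)\bigr).
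\]
Let $p\in P$, and write $p+r'=h_\sigma(p)+r$ with $r,r'\in F_\sigma$. Then $I_pI_{r'}=I_{h_\sigma(p)}I_r$. Hence multiplication gives a map $\alpha_\sigma\colon L_\sigma(p)\to\shO_{Y_\sigma}$ with image $I_p\shO_{Y_\sigma}$. This system is a compatible log structure $\foP_\sigma$ on $Y_\sigma$.
\end{construction}

\begin{lem}\label{lem:component}
Every compatible log structure on $Y_\sigma$, or on a scheme \'etale over it, is isomorphic to $\foP_\sigma$ by a unique isomorphism.
\end{lem}

\begin{proof}
For $r\in F_\sigma$, the map $\alpha\colon L(r)\to E_\sigma(r)$ is a surjection of invertible sheaves, hence an isomorphism. For $q\in Q$ we are given $L(q)=L_S(q)$. An isomorphism with $\foP_\sigma$ must induce these identifications. They extend uniquely to $P^\gp=Q^\gp\oplus F_\sigma^\gp$. The extension commutes with $\alpha$, because we may check this after multiplying by the invertible ideal $I_{r'}\shO_{Y_\sigma}$.
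\end{proof}

\subsection{The slab bundles and the kink equations}

\begin{construction}
Let $\rho$ be a slab. For $r\in F_\rho$, both $E_+(r)$ and $E_-(r)$ restrict to the invertible ideal $I_r\shO_{Y_\rho}$. We obtain a \emph{standard identification} of $L_+(p)$ and $L_-(p)$ on $Y_\rho$ for all $p$ in $\ker d=Q^\gp\oplus F_\rho^\gp$. Therefore the \emph{slab bundle}
\[
\shL_\rho=\shHom\bigl(L_+(p)|_{Y_\rho},\,L_-(p)|_{Y_\rho}\bigr),\qquad d(p)=1,
\]
does not depend on $p$. For arbitrary $p\in P^\gp$ the right hand side is $\shL_\rho^{\otimes d(p)}$.

Choose $v_\pm\in F_{\sigma_\pm}$ with $d(v_\pm)=\pm1$. After adding elements of $F_\rho$ we have $v_++v_-=\kappa_\rho+w$ with $w\in F_\rho$. Then, on $Y_\rho$,
\begin{equation}\label{eq:slab}
\shL_\rho=E_+(v_+)^{-1}\otimes E_-(v_-)^{-1}\otimes I_w\shO_{Y_\rho}\otimes L_S(\kappa_\rho).
\end{equation}
This expression is symmetric in the two sides of $\rho$.
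\end{construction}

\begin{dfn}
A nowhere vanishing section $f$ of $\shL_\rho$ satisfies the \emph{kink equations} if $\alpha_-\circ f^{d(p)}=\alpha_+$ on $L_+(p)|_{Y_\rho}$ for $p=v_+$ and $p=v_-$.
\end{dfn}

To make this explicit, let $x_\pm$ and $z$ be local generators of $I_{v_\pm}$ and $I_w$. Then $x_+x_-=c\,z\,t^{\kappa_\rho}$ for a unit $c$. These generators trivialize \eqref{eq:slab}, so that $f$ becomes a function, and the kink equations read
\begin{equation}\label{eq:kink}
(f-c)\,x_+=(f-c)\,x_-=0\quad\text{on }Y_\rho .
\end{equation}

\begin{lem}\label{lem:slab}
The isomorphisms $\foP_+|_{Y_\rho}\to\foP_-|_{Y_\rho}$ of compatible log structures correspond bijectively to the nowhere vanishing sections of $\shL_\rho$ that satisfy the kink equations.
\end{lem}

\begin{proof}
An isomorphism is a multiplicative system $g(p)\colon L_+(p)\to L_-(p)$ that is the identity on $Q$ and satisfies $\alpha_-\circ g(p)=\alpha_+$ for $p\in P$. For $r\in F_\rho$ the maps $\alpha_\pm$ are injective on $Y_\rho$, so $g(r)$ is the standard identification. Thus $g(p)=f^{d(p)}$ for a unique nowhere vanishing $f$, which satisfies the kink equations.

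Conversely, let $f$ satisfy the kink equations. The set of $p\in P$ with $\alpha_-\circ f^{d(p)}=\alpha_+$ is a submonoid that contains $Q$, $F_\rho$ and $v_\pm$. If it contains $p+r$ with $r\in F_\rho$, then it contains $p$, by Lemma~\ref{lem:graded}(3). If $p\in P$ and $\pm d(p)\geq0$, then $p-h_\pm(p)-|d(p)|v_\pm\in F_\rho^\gp$. So the submonoid is all of $P$.
\end{proof}

\subsection{The joint condition and the sheaf $\shLS_Y^\times$}

Let $\omega$ be a joint. Number the maximal cones around it cyclically as $\sigma_1,\dots,\sigma_n=\sigma_0$. Put $\rho_i=\sigma_{i-1}\cap\sigma_i$, and let its normal $d_i$ be positive on $\sigma_i$. For $m\in M$ with lift $p\in P^\gp$, composition gives the \emph{joint isomorphism} on $Y_\omega$
\[
J_\omega(m)\colon\ \bigotimes_i\shL_{\rho_i}^{\otimes d_i(m)}=\bigotimes_i\shHom\bigl(L_{\sigma_i}(p),L_{\sigma_{i-1}}(p)\bigr)\overset{\cong}{\longrightarrow}\shO_{Y_\omega}.
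\]
The \emph{joint condition} on nowhere vanishing sections $(f_\rho)$ is
\begin{equation}\label{eq:joint}
J_\omega(m)\Bigl(\bigotimes_i f_{\rho_i}^{d_i(m)}\Bigr)=1\quad\text{on }Y_\omega,\text{ for all }m\in M.
\end{equation}
It is automatic for $m\in F_\omega^\gp$, so it amounts to two equations. In terms of Lemma~\ref{lem:slab}, it says that the composite of the isomorphisms around $\omega$ is the identity.

\begin{dfn}\label{dfn:LS}
For a geometric point $y$, let $\Lambda_y$ be the set of tuples $(f_\rho)$ of nowhere vanishing germs at $y$, indexed by the slabs of the fan at $y$, that satisfy the kink equations and the joint conditions.

A section of $\shLS_Y^\times$ is a family of elements $s_y\in\Lambda_y$ that is continuous in the following sense. Every $y$ has a chart $U$, with nowhere vanishing solutions $f_\rho\in\Gamma(Y_\rho,\shL_\rho)$ of the kink equations, such that the germ of $f_\rho$ at $y'\in U$ is the $\rho'$-component of $s_{y'}$ whenever $\rho$ lies over $\rho'$. The two germs are compared by means of Lemmas~\ref{lem:generize}(1), \ref{lem:component} and~\ref{lem:slab}.
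\end{dfn}

\begin{rem}\label{rem:hollow}
Suppose that all non-units of $\foM_S$ map to $0$, as for a log point. Then $z^p$ vanishes on $Y_\sigma$ for $p\notin F_\sigma$, so the kink equations are empty. At a point $y'$ of a chart we have $P'=P/F_\tau$ and $\Sigma'=\Sigma/\tau$ for some cone $\tau$. The strata through $y'$ are those whose cones contain $\tau$.

Hence the schemes $\coprod_\rho Y_\rho$ and $\coprod_\omega Y_\omega$ glue to spaces $Y^{[1]}$ and $Y^{[2]}$, finite and unramified over $Y$. By the symmetry of \eqref{eq:slab}, the slab bundles glue to a line bundle $\shL$ on $Y^{[1]}$, even if monodromy exchanges the two sides. A section of $\shLS_Y^\times$ is then a nowhere vanishing section of $\shL$ that satisfies \eqref{eq:joint} on $Y^{[2]}$.
\end{rem}

\section{$\shLS_Y^\times$ classifies log structures on $Y$}\label{sec:proof}

\subsection{Statement of the main result and plan of the proof}

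Let $\foP$ be a compatible log structure on a saturated crossing space. By Lemma~\ref{lem:component}, its restriction to $Y_\sigma$ is $\foP_\sigma$. On each slab this gives an isomorphism $\foP_+\to\foP_-$, and these isomorphisms compose to the identity around each joint. By Lemma~\ref{lem:slab} we obtain a section $r(\foP)$ of $\shLS_Y^\times$.

\begin{thm}\label{thm:main}
Let $Y$ be a saturated crossing space over $S$. Compatible log structures on $Y$ have no non-trivial automorphisms, and $r\colon\LS_S(Y)\to\Gamma(Y,\shLS_Y^\times)$ is a bijection.
\end{thm}

We deduce this from a statement that does not need saturation. A \emph{gluing datum} at $y$ consists of germs of a compatible log structure on each $Y_\sigma$ and of an isomorphism between the two restrictions to each $Y_\rho$, such that the composite around each joint $\omega$ is the identity on $Y_\omega$.

\begin{thm}\label{thm:descent}
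Let $y$ be a geometric point of a crossing space over $S$. Restriction is an equivalence from the groupoid of germs at $y$ of compatible log structures to the groupoid of gluing data at $y$.
\end{thm}

In \S~\ref{sec:lemma} we prove that a complex attached to the fan is exact. In \S~\ref{sec:units} we deduce that functions and units can be glued along the strata. Log structures are glued in \S~\ref{sec:local}, and \S~\ref{sec:global} completes the proof.

\subsection{An exact sequence attached to a fan}\label{sec:lemma}

Choose a labelling $\sigma_\pm$ for each slab and a cyclic order around each joint. All complexes below have the cellular differentials: $(\delta u)_\rho=u_+-u_-$, and $(\delta c)_\omega$ is the signed sum of the $c_\rho$ around $\omega$.

Let $\ell$ be an interior point of $|\Sigma|$ that lies on no hyperplane spanned by a slab, and let $\sigma_\ell$ be the maximal cone that contains it. Of two maximal cones that share a slab, the one on the same side as $\ell$ is said to be \emph{above} the other.

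Each slab or joint $\tau$ has a \emph{lowest} maximal cone $\sigma(\tau)\supset\tau$, from which all other maximal cones containing $\tau$ are reached by steps upwards. For a joint $\omega$, it is the cone whose image in the plane $(M\otimes\RR)/\RR\omega$ contains $-\ell$.

\begin{lem}\label{lem:exact}
Let $W$ be an abelian group with subgroups $W_\sigma$, indexed by the maximal cones. Assume that $W_{\sigma_\ell}=0$, and that $W_\sigma\subset W_{\sigma'}$ whenever $\sigma$ is above $\sigma'$. Put $W_\tau=W_{\sigma(\tau)}$ for slabs and joints. Then the following sequence is exact:
\[
0\to W\to\bigoplus_\sigma W/W_\sigma\to\bigoplus_\rho W/W_\rho\to\bigoplus_\omega W/W_\omega .
\]
\end{lem}

\begin{proof}
Choose a lift $\widetilde\ell\in P^\gp\otimes\RR$ of $\ell$ and a linear form $\lambda$ that is positive on $Q\setminus0$. Call $-\lambda(h_\sigma(\widetilde\ell))$ the \emph{height} of $\sigma$. By Lemma~\ref{lem:fan}(3), the height increases strictly with each step upwards.

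Call a facet of $\sigma$ an \emph{exit} if its hyperplane separates $\ell$ from the interior of $\sigma$. As $|\Sigma|$ is convex, exits are slabs. Each slab $\rho$ is an exit of exactly one cone, namely $\sigma(\rho)$. The only cone without exits is $\sigma_\ell$, so it is the highest. We need two further facts.
\begin{enumerate}[(a)]
\item \emph{If two exits of $\sigma$ meet in a face $\omega$ of codimension two, then $\omega$ is a joint and $\sigma=\sigma(\omega)$.} Indeed, modulo $\RR\omega$ the point $-\ell$ is interior to $\sigma$. So the image of the convex cone $|\Sigma|$ is the whole plane.
\item \emph{Any two exits of $\sigma$ are linked by a chain of exits in which neighbours meet in codimension two.} Indeed, the exits correspond to the vertices of a cross-section of the dual cone $\sigma^\vee$ at which $\ell<0$. From each vertex of a polytope, a descending path of edges leads to the face on which $\ell$ is minimal.
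\end{enumerate}

The first map is injective because $W_{\sigma_\ell}=0$. Suppose that $\delta u=0$. Subtracting an element of $W$, we may assume that $u_{\sigma_\ell}=0$. Any other cone $\sigma$ has an exit $\rho$, and $W_\rho=W_\sigma$. So $u_\sigma=0$, by descending induction on the height.

Now suppose that $\delta c=0$. We construct $u$ with $\delta u=c$ by descending induction, starting from $u_{\sigma_\ell}=0$. Assume that $u$ is defined on the cones higher than $\sigma$, and that $\delta u=c$ on their exits. Pick an exit $\rho$ of $\sigma$. Since $W_\rho=W_\sigma$, we can define $u_\sigma$ so that $\delta u=c$ on $\rho$.

Let $\rho'$ be an exit of $\sigma$ that meets $\rho$ in codimension two, in $\omega$ say. By (a), all other slabs around $\omega$ are exits of higher cones. The equation $(\delta c)_\omega=0$ therefore gives $(c-\delta u)_{\rho'}=0$ in $W/W_\omega=W/W_\sigma=W/W_{\rho'}$. By (b), $\delta u=c$ on all exits of $\sigma$.
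\end{proof}

\subsection{Gluing functions and units}\label{sec:units}

\begin{setup}\label{setup:ring}
Let $(A,\fm)$ be a Noetherian local ring. Assume given proper ideals $\fa_\tau\subset A$ for the maximal cones, slabs and joints of $\Sigma$, such that $\fa_\sigma\subset\fa_\rho\subset\fa_\omega$ for $\omega\subset\rho\subset\sigma$. Put $A_\tau=A/\fa_\tau$ and
\[
C^0=\bigoplus_\sigma A_\sigma,\qquad C^1=\bigoplus_\rho A_\rho,\qquad C^2=\bigoplus_\omega A_\omega .
\]
We say that \emph{functions glue} if $0\to A\to C^0\to C^1$ is exact. We denote by $H(A)$ the middle cohomology of the complex of units $(C^0)^\times\to(C^1)^\times\to(C^2)^\times$.
\end{setup}

\begin{lem}\label{lem:flat}
Let $A\to A'$ be a flat local homomorphism of Noetherian local rings, and give $A'$ the extended ideals. Then $H(A)\to H(A')$ is injective.
\end{lem}

\begin{proof}
For a cocycle $g$, let $K$ be the kernel of the $A$-linear map $C^0\to C^1$ that sends $u$ to $(u_+-g_\rho u_-)_\rho$. Fix a maximal cone $\sigma$. If $u\in K$ and $u_\sigma$ is a unit, then all components of $u$ are units, since the maximal cones are connected through slabs. So $g$ is a coboundary if and only if the map $K\to A/\fm$ given by $u\mapsto u_\sigma$ is non-zero. The formation of $K$ commutes with flat base change, so this condition is the same for $A$ and $A'$.
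\end{proof}

\begin{pro}\label{pro:glue}
Let $A$ be a Noetherian local ring that is flat over $B=R\otimes_{\ZZ[Q]}\ZZ[P]$, with $z^p\in\fm$ for all $p\neq0$. Give it the ideals extended from $B$. Then we are in Setup~\ref{setup:ring}, and:
\begin{enumerate}[(1)]
\item the sequence $0\to A\to C^0\to C^1\to C^2$ is exact;
\item for all $p\in P$, the map $A/z^pA\to C^0/z^pC^0$ is injective;
\item $H(A)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\fn\subset B$ be the homogeneous ideal generated by the $z^p$ with $p\neq0$ and by the preimage of $\fm$ in $R$. Then $\fn A\subset\fm$. By Lemma~\ref{lem:graded}(1), $\fa_\tau$ is zero in degree $0$. So $\fa_\tau\subset\fn$, and the extended ideals are proper.

We claim that, for all homogeneous ideals $\fc\subset\fb$ of $B$, the sequence
\begin{equation}\label{eq:strict}
0\to\frac{\fb}{\fc}\to\bigoplus_\sigma\frac{\fb+\fa_\sigma}{\fc+\fa_\sigma}\to\bigoplus_\rho\frac{\fb+\fa_\rho}{\fc+\fa_\rho}\to\bigoplus_\omega\frac{\fb+\fa_\omega}{\fc+\fa_\omega}
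\end{equation}
is exact. Fix a degree $m$ with $B_m\neq0$, so that its image lies in $|\Sigma|$. Choose $\ell$ so close to this image that $\sigma_\ell$ contains it, and that $d(\ell)>0$ implies $d(m)\geq0$ for every normal $d$ to a slab. By Lemma~\ref{lem:graded}, $(\fa_{\sigma_\ell})_m=0$, and $(\fa_\sigma)_m\subset(\fa_{\sigma'})_m$ if $\sigma$ is above $\sigma'$. In particular $(\fa_\tau)_m=(\fa_{\sigma(\tau)})_m$. So the degree $m$ part of \eqref{eq:strict} is the sequence of Lemma~\ref{lem:exact}, with $W=(\fb/\fc)_m$ and with $W_\sigma$ the image of $(\fb\cap\fa_\sigma)_m$. This proves the claim.

The sequence \eqref{eq:strict} stays exact after tensoring with $A$. Taking $\fb=B$, and $\fc=0$ or $\fc=(z^p)$, we get (1) and (2).

For (3), let $g$ be a cocycle of units. Modulo $\fn$ all the rings $A_\tau$ become $A/\fn A$. Apply Lemma~\ref{lem:exact} with $W=(A/\fn A)^\times$ and all $W_\sigma$ trivial. Since units lift, we may assume that $g\equiv1\bmod\fn$.

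Suppose that $g\equiv1\bmod\fn^j$ with $j\geq1$. Then $g-1$ is an additive cocycle modulo $\fn^{j+1}$. By \eqref{eq:strict} for $\fb=\fn^j$ and $\fc=\fn^{j+1}$, it is congruent to $\delta a$ for some $a\in\fn^jC^0$. Dividing $g$ by the multiplicative coboundary of $1+a$, we achieve $g\equiv1\bmod\fn^{j+1}$. The product of these corrections converges, so $g$ is a coboundary over the $\fn$-adic completion of $A$. Lemma~\ref{lem:flat} finishes the proof.
\end{proof}

\subsection{The local situation}\label{sec:local}

Let $A$ be the local ring at $y$, or a local quotient of it. A \emph{frame} over $A$ is a pair $(\zeta,e)$ of homomorphisms $\zeta\colon P\to(A,\times)$ and $e\colon Q^\gp\to A^\times$ such that
\[
\zeta(p)A=I_pA\quad(p\in P),\qquad\zeta(q)=e(q)\,t^q\quad(q\in Q).
\]
The group $G(A)=\Hom(P^\gp,A^\times)$ acts on frames by multiplication.

Since $P^\gp$ is free, the monoid $P$ lifts to the stalk of every compatible log structure. A lift is a chart near $y$, and the lifts form a torsor under $G(A)$. Hence the groupoid of germs of compatible log structures is equivalent to the action groupoid of $G(A)$ on frames.

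In these terms, a gluing datum consists of frames $\phi_\sigma$ over the $A_\sigma$ and a cocycle $\chi_\rho\in G(A_\rho)$, such that $\phi_+=\chi_\rho\phi_-$ over $A_\rho$. The class of $\chi$ is an element
\[
o\in\Hom\bigl(P^\gp,H(A)\bigr),
\]
which we call the \emph{obstruction} of the gluing datum.

A \emph{weak frame} over $A$ is a pair of homomorphisms $(\zeta,e)$ with values in $A$ that restricts to a frame over every $A_\sigma$. This notion involves only the ideals $I_pA_\sigma$.

\begin{pro}\label{pro:local}
In Setup~\ref{setup:ring}, assume that functions glue. Then restriction from the action groupoid of weak frames to the groupoid of gluing data is fully faithful. A gluing datum is in the essential image if and only if its obstruction vanishes.
\end{pro}

\begin{proof}
An isomorphism between the restrictions of two weak frames is a collection of elements $u_\sigma\in G(A_\sigma)$ that agree on the slabs. They glue to a unique $u\in G(A)$. This element takes one weak frame to the other, because $A\to C^0$ is injective.

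The restriction of a weak frame has $o=0$. Conversely, suppose that $o=0$. As $P^\gp$ is free, $\chi_\rho=u_+/u_-$ for some $u_\sigma\in G(A_\sigma)$. The frames $u_\sigma^{-1}\phi_\sigma$ agree on the slabs, so they glue to a weak frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Proposition~\ref{pro:glue} applies to the strictly henselian local ring $A$ at $y$. So functions glue and all obstructions vanish. By Proposition~\ref{pro:local}, it remains to show that a weak frame $(\zeta,e)$ is a frame.

By Proposition~\ref{pro:glue}(2) we have $\zeta(p)=az^p$ for some $a\in A$. If $a\in\fm$, then $z^pA_\sigma=0$ for all $\sigma$ by Nakayama's lemma, so $z^p=0$ in $A$. In either case $\zeta(p)$ generates $I_p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:global}

By Lemmas~\ref{lem:component} and~\ref{lem:slab}, the groupoid of gluing data at $y$ is equivalent to the set $\Lambda_y$. By Theorem~\ref{thm:descent}, germs of compatible log structures have no non-trivial automorphisms and are classified by $\Lambda_y$. If $r(\foP)=r(\foP')$, then the sheaf of isomorphisms from $\foP$ to $\foP'$ has exactly one element in every stalk. It therefore has exactly one global section. This proves the statement on automorphisms and the injectivity of $r$.

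Let $s=(s_y)$ be a section of $\shLS_Y^\times$. Fix $y$, and take $U$ and $(f_\rho)$ as in Definition~\ref{dfn:LS}. There is a germ $\foP$ with $r(\foP)_y=s_y$. After shrinking $U$, the log structure $\foP$ is defined on $U$ and has slab sections $f_\rho$. By Lemma~\ref{lem:generize}(2), the $f_\rho$ determine all components of $r(\foP)_{y'}$ and of $s_{y'}$, for every $y'\in U$. Hence $r(\foP)=s$ on $U$. On overlaps these local solutions are uniquely isomorphic, so they glue to a compatible log structure on $Y$ with image $s$. \qed

\section{Generically toroidal crossing spaces}\label{sec:ggtc}

\subsection{The obstruction}

In this section $S=k^\dagger$, and $Y$ is a viable ggtc space in the sense of \cite[\S~2]{CR}. The symbols $Y_\tau$ denote the \emph{reduced} closed strata. We use Zariski local rings for schemes, and strictly henselian ones for stacks. We recall the parts of the definition that we need.
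\begin{enumerate}[(i)]
\item The space $Y$ is reduced, equidimensional and of finite type over a perfect field $k$. Its components $Y_\sigma$ are normal, and $Y$ is their push-out along the slabs $Y_\rho$.
\item At each point there is a saturated homomorphism $\NN\to P$, whose fan $\Sigma$ is complete and indexes the strata through that point.
\item At the generic point $\eta$ of each stratum, $Y$ and its strata are formally isomorphic to $\Spec k(\eta)[\Sigma]$ and its strata.
\item Viability provides Cartier divisors $D_\sigma(r)$ on $Y_\sigma$, additive in $r\in F_\sigma$ and specified by their multiplicities along the slabs. For $r\in F_\rho$, the divisors $D_\pm(r)$ restrict to the same Cartier divisor on $Y_\rho$.
\end{enumerate}

Put $I_p\shO_{Y_\sigma}=\shO_{Y_\sigma}(-D_\sigma(p))$ for $p\in F_\sigma$, and $I_p\shO_{Y_\sigma}=0$ for the other $p\in P$. A log structure is compatible in the sense of \cite{CR} if its sections have the prescribed multiplicities. Equivalently, it is locally given by weak frames.

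By (iv), the constructions and lemmas of \S~\ref{sec:construction} apply to the reduced strata, and the kink equations are empty. Formula \eqref{eq:slab} and the maps $J_\omega$ give the slab bundles and joint isomorphisms of \cite[\S~3]{CR}. The joint condition is imposed there at the generic point of $Y_\omega$, which is the same as imposing it on the reduced joint. For a frame with $e=1$, our slab section is $\zeta_-(v)\otimes\zeta_+(-v)$, where $d(v)=1$ and $\zeta_\pm$ is the extension of $\zeta|_{F_{\sigma_\pm}}$ to $M$. This is the formula of \cite[\S~4.5]{CR}, so the two maps $r$ agree.

Thus the germ at $y$ of a section $s$ of the sheaf $\shLS_Y^\times$ of \cite{CR} is a gluing datum for the reduced strata. It has an obstruction $o_y(s)\in\Hom(P^\gp,H(\shO_{Y,y}))$.

\begin{thm}\label{thm:ggtc}
Let $Y$ be a viable ggtc space and $s\in\Gamma(Y,\shLS_Y^\times)$.
\begin{enumerate}[(1)]
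\item The map $r$ is injective, and $s$ is in its image if and only if $o_y(s)=0$ for all $y$.
\item The set of points $y$ with $o_y(s)\neq0$ is closed of codimension at least three.
\item The map $r$ is bijective if $Y$, with its strata, is \'etale locally smooth over the models $\Spec k[\Sigma]$. It is also bijective if $\operatorname{char}k=0$ and $Y$ satisfies $S_3$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Functions glue by (i). By Proposition~\ref{pro:local}, germs of compatible log structures have no non-trivial automorphisms, and they correspond bijectively to the germs of $\shLS_Y^\times$ with zero obstruction. They glue as in \S~\ref{sec:global}.

(2) We have $o_y(s)=0$ exactly when $s$ comes from a log structure near $y$, which is an open condition. At a point that lies on no joint there is at most one slab. There the map $C^0\to C^1$ is surjective on functions and on units. At the generic point of a stratum, (iii), Proposition~\ref{pro:glue} and Lemma~\ref{lem:flat} show that $H=0$, and that the additive complex is exact at $C^1$. All remaining points have codimension at least three.

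(3) The first case follows from Proposition~\ref{pro:glue} and Lemma~\ref{lem:flat}.

In the second case we first prove that the additive complex is exact at $C^1$. Locally it is a complex of coherent sheaves. By the proof of (2), its cohomology $H^1$ is supported in codimension at least three. Suppose that $H^1\neq0$, and let $A$ be the local ring at a generic point of the support. Then $A$ has depth $\geq3$. The module $C^0$ has depth $\geq2$ since the components are normal, and $C^1$ has depth $\geq1$ since the slabs are reduced. So the module $C^0/A$ of coboundaries has depth $\geq2$, and the module $Z^1\subset C^1$ of cocycles has depth $\geq1$. It follows that $H^1=Z^1/(C^0/A)$ has depth $\geq1$. This is absurd, because it is non-zero and of finite length.

Now let $g$ be a cocycle of units over any local ring $A$ of $Y$. By Lemma~\ref{lem:exact} for the units of the residue field, we may assume that $g\equiv1\bmod\fm$. Over the completion, $\log g$ is an additive cocycle, so $\log g=\delta a$. All $a_\sigma$ have the same residue, and after subtracting an element of $A$ this residue is $0$. Then $g$ is the coboundary of $\exp a$. By Lemma~\ref{lem:flat}, $H(A)=0$.
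\end{proof}

\subsection{Two counterexamples}

Let $k$ be algebraically closed of characteristic zero, and let $n=3$ or $4$. Let $V$ be the product of a smooth quartic surface and $\PP^{n-2}$, and let
\[
X=\Spec\bigoplus_{j\geq0}H^0\bigl(V,\shO(j,j)\bigr)
\]
be the cone over it. It has dimension $n+1$ and is smooth away from its vertex $v$. By the K\"unneth formula, $H^1(V,\shO(j,j))=0$ for all $j\in\ZZ$, whereas $H^2(V,\shO_V)\neq0$. Hence $X$ has depth exactly $3$ at $v$.

Let $x_1,\dots,x_n$ be general elements of the space spanned by the forms of degrees one and two. This space generates the ideal of $v$, and it defines an immersion of $X\setminus v$ into a projective space. So any three of the $x_i$ form a regular sequence at $v$. By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo}, for every non-empty $I\subset\{1,\dots,n\}$ the scheme $(x_i=0\mid i\in I)$ is irreducible of codimension $|I|$, and smooth away from $v$. Put
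\[
Y=(x_1\cdots x_n=0)\subset X,
\]
stratified by these intersections. The point $v$ lies on the smallest stratum, which is a curve.

Away from $v$ the space $Y$ has simple normal crossings. At $v$, both $Y$ and $Y_i=(x_i=0)$ have depth $2$, and $Y_{ij}=(x_i=x_j=0)$ has depth $1$. So $Y$ satisfies $S_2$, the $Y_i$ are normal, and the $Y_{ij}$ are reduced. Functions on the $Y_i$ that agree on the $Y_{ij}$ glue away from $v$, and the glued function extends over $v$. Thus $Y$ is the push-out of its components. It is a ggtc space with monoid $\NN^n$ at $v$, and the monomials in the $x_i$ show that it is viable.

\begin{pro}\label{pro:counter}
After replacing $Y$ by a neighbourhood of $v$, there is a section of $\shLS_Y^\times$ that is not in the image of $r$. For $n=4$ it can be chosen to satisfy the joint condition on all the schemes $(x_i=x_j=x_l=0)$.
\end{pro}

\begin{proof}
The chart $e_i\mapsto x_i$ defines a compatible log structure. Use its slab sections to trivialize the slab bundles. A section of $\shLS_Y^\times$ is then a tuple of units $f_{ij}$ on the $Y_{ij}$, and the joint conditions read $f_{ij}=f_{il}=f_{jl}$.

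Any compatible log structure has at $v$ a chart $e_i\mapsto x_i'$ in which $\sum e_i$ is the section coming from $k^\dagger$. Since $x_i'$ vanishes on $Y_i$, we have $x_i'=u_ix_i$. The divisor condition on the other components shows that $u_i$ is a unit. By \eqref{eq:slab}, all the slab sections are restrictions of the single unit $u=(u_1\cdots u_n)^{-1}$, which we lift to $\shO_{X,v}$. Below, ideals are taken in this ring. We consider tuples with $f_{12}=1+g$, where $g(v)=0$, and all other $f_{ij}=1$.

Let $n=3$. The ring $\shO_{X,v}/(x_1,x_2,x_3)$ has dimension $1$ and depth $0$. Choose $g$ whose class in it is nilpotent and non-zero. The joint condition holds on the reduced joint. If the tuple came from a unit $u$, then $u-1-g\in(x_1,x_2)$ and $u-1\in(x_1,x_3)$. So $g\in(x_1,x_2,x_3)$, a contradiction.

Let $n=4$. As the depth is $3$, there is $b\notin(x_1,x_2,x_4)$ with $g=bx_3\in(x_1,x_2,x_4)$. Then $g$ vanishes on both scheme-theoretic joints in $Y_{12}$, so all joint conditions hold. If the tuple came from a unit $u$, then
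\[
u-1\in(x_1,x_3)\cap(x_1,x_4)=(x_1,x_3x_4),
\]
and so $bx_3\in(x_1,x_2,x_3x_4)$. Since $x_3$ is a non-zero-divisor modulo $(x_1,x_2)$, we get $b\in(x_1,x_2,x_4)$, a contradiction.
\end{proof}

\begin{rem}
For $n=3$ the chart is flat, so Theorem~\ref{thm:main} applies to $Y$. It imposes the joint condition on $(x_1=x_2=x_3=0)$, which has an embedded point at $v$. For $n=4$ every condition in Definition~\ref{dfn:crossing} holds except flatness.

The step of \cite{CR} that fails for these spaces is in \S~4.8 of that paper. There, isomorphisms that agree on the reduced joints are glued over a union of slabs. By Theorem~\ref{thm:ggtc}, the conclusion of \cite{CR} does hold for surfaces, for toroidal crossing spaces, and for Cohen--Macaulay spaces in characteristic zero.
\end{rem}

\section{Examples}\label{sec:examples}

\subsection{A double locus with monodromy}

Let $Y$ be a variety over $k$ that is \'etale locally $(xy=0)$, with its normal crossing ghost structure over $k^\dagger$. Let $D$ be the double locus, and $\widetilde D\to D$ the \'etale double cover by its preimage in the normalization. Then $Y^{[1]}=D$. By \eqref{eq:slab}, $\shL$ is the norm of the normal bundle of $\widetilde D$, and compatible log structures are its trivializations. This is Friedman's $d$-semistability.

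For instance, let $Y=(x^2=uy^2)$ with $u$ invertible and $\operatorname{char}k\neq2$. The two branches are exchanged by monodromy. The product of their equations trivializes $\shL$, so the compatible log structures correspond to the units of $k[u^{\pm1}]$.

\subsection{A node over a general base}

Let $Y$ be smooth over $B=R[x,y]/(xy-t^\kappa)$. Then
\[
B/\fa_\rho=R\oplus\bigoplus_{j\geq1}\bigl(R/\Ann(t^{j\kappa})\bigr)x^j\oplus\bigoplus_{j\geq1}\bigl(R/\Ann(t^{j\kappa})\bigr)y^j .
\]
The annihilator of $(x,y)$ in this ring is $\Ann_R(t^\kappa)$, placed in degree $0$. So \eqref{eq:kink} says that $f$ is a unit in $1+\Ann_R(t^\kappa)\,\shO_{Y_\rho}$. If $t$ is a non-zero-divisor, the log structure is unique. If $t^\kappa=0$, then $f$ is any unit on $(x=y=0)$. For $\kappa=1$ compare \cite{Ol}.

\subsection{A thick joint}\label{sec:thick}

Let $P$ be generated by $x,y,z,w$ with the relation $xy=w^2$, written multiplicatively, and let $t=zw$. Over $k^\dagger$ this is the joint of the quartic del Pezzo surface in \cite[\S~5.3]{CR}. We take instead $R=k[t]/(t^2)$, so that
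\[
Y=\Spec k[x,y,z,w]/(xy-w^2,\ z^2w^2).
\]
The ideals of the three components are $(z^2)$, $(y,w^2)$ and $(x,w^2)$. The rings of the slabs $\rho_x$, $\rho_y$, $\rho_z$ are
\[
k[x,z,w]/(z^2,w^2),\qquad k[y,z,w]/(z^2,w^2),\qquad k[z,w]/(w^2),
\]
and the ring of the joint is $k[z,w]/(z^2,w^2)$, of length $4$.

We work near the origin and use the given chart to trivialize the slab bundles. The kink equations say that $f_x-1$ and $f_y-1$ are multiples of $t$, and they put no condition on $f_z$. The joint condition is
\[
f_x=f_y,\qquad f_z=f_xf_y\qquad\text{in }k[z,w]/(z^2,w^2).
\]
In particular, the coefficient of $z$ in $f_z$ must vanish.

The triple $(1,1,1+z)$ satisfies the kink equations, and it satisfies the joint condition at the origin. It defines a log structure on the closed fibre, but that log structure does not extend to a compatible one on $Y$. The triple $(1,1,1+z^2)$ does define a log structure on $Y$.

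\end{document}
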